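\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumerate}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\pP}{\widetilde{\Pr}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The Exact Approximation Threshold for Unique Games on Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove an optimal form of the theorem of Makarychev and Makarychev on Unique Games on expanders, under a weaker hypothesis.

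Suppose that an instance with $k$ states is $(1-\varepsilon)$-satisfiable, and that its graph has $n$ vertices, edge expansion $h_G$ and spectral gap $\lambda_G$. If $\varepsilon\le c\max(\lambda_G,\,h_G/\sqrt{\log n})$, we find in polynomial time an assignment that violates at most an
$$\varepsilon\cdot\min\left(\frac1{h_G}+\frac12,\ \ C\sqrt{\frac{\log k}{h_G}}\right)$$
fraction of the constraints. Here $c$ and $C$ are absolute constants. Any constant degree sum-of-squares certificate of edge expansion can take the place of $\lambda_G$. Under the Unique Games Conjecture, the factor $1/h_G+1/2$ is exactly optimal for every value of $h_G$ in $(0,1)$, and the whole bound is optimal up to a constant factor for every $k$.

Background on the problem can be found in~\cite{AKK,BBK,CMM,Khot,MM}.
\end{abstract}

\section{Preliminaries: Expanders, Unique Games and Relaxations}
\subsection{Unique Games and Expanders}

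\begin{definition}[Unique Games Problem]
An instance consists of a graph $G=(V,E)$ and a permutation $\pi_{uv}=\pi_{vu}^{-1}$ of the set of states $[k]$, $k\ge2$, for each edge $(u,v)$. An assignment $x\in[k]^V$ violates the edge if $\pi_{uv}(x_u)\ne x_v$. We write $\viol(x)$ for the fraction of violated edges. The instance is $(1-\varepsilon)$-satisfiable if $\viol(x)\le\varepsilon$ for some $x$.
\end{definition}

Our graphs have no loops. They may have parallel edges and positive rational weights, and fractions of edges are measured by weight. We assume that $n=|V|\ge4$ and that $G$ is regular, so a random endpoint of a random edge is uniform in $V$. The number $\varepsilon>0$ is part of the input. By $\dist(x,y)$ we denote the fraction of vertices on which two assignments differ.

Let $\mu(X)=|X|/n$. For disjoint sets $X$ and $Y$, let $e(X,Y)$ be the fraction of edges between them, and put $\partial X=e(X,V\setminus X)$. We normalize the edge expansion as in~\cite{MM}, where it equals twice the conductance:
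$$h_G=\min_{0<\mu(X)\le1/2}\frac{\partial X}{\mu(X)}.$$
A random set of size $\lfloor n/2\rfloor$ shows that $h_G\le2\lceil n/2\rceil/(n-1)$. Thus $h_G\le3/2$ always, and $h_G\le1+o(1)$ for large graphs. Let $0=\lambda_1\le\lambda_2\le\dots\le\lambda_n$ be the eigenvalues of the normalized Laplacian, and let $\lambda_G=\lambda_2$. For all vectors $\set{f_u}_{u\in V}$,
\begin{equation}\label{eq:gap}
\Exp_{(u,v)\in E}\|f_u-f_v\|^2\ge\lambda_G\,\Exp_{u,v\in V}\|f_u-f_v\|^2 .
\end{equation}

\subsection{Results of Makarychev and Makarychev, and Later Work}
Improving on Arora, Khot, Kolla, Steurer, Tulsiani, and Vishnoi~\cite{AKK}, Makarychev and Makarychev~\cite{MM} gave an algorithm that violates at most a
$$C\,\frac{\varepsilon}{h_G}$$
fraction of the constraints when $\varepsilon\le c\lambda_G$. The constant $C$ in their proof is larger than $400$. Guruswami and Sinop~\cite{GS11} later obtained $\varepsilon\,(1+(2+\gamma)/\lambda_{r+1})$ from $O(r/\gamma)$ levels of the Lasserre hierarchy; see also~\cite{BRS}. Bafna, Barak, Kothari, Schramm, and Steurer~\cite{BBK} satisfy a small constant fraction of the constraints of affine games on certified small set expanders. M\'eot, de Mesmay, M\"uhlenthaler, and Newman~\cite{MMMN} violate an $\varepsilon+O(\varepsilon^2)$ fraction on complete graphs.

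We strengthen the theorem of~\cite{MM} in three ways (Theorem~\ref{thm:main}). First, our algorithm violates at most an
\begin{equation}\label{eq:first}
\frac{\varepsilon}{h_G}+\frac{\varepsilon}{2}
\end{equation}
fraction of the constraints. In terms of the spectral gap alone, the factor is $1/(2\lambda_G)+1/2$ in the limit $\varepsilon\to0$ (Corollary~\ref{cor:spectral}), where~\cite{GS11} gives $2/\lambda_G+1$. Second, we obtain the bound
\begin{equation}\label{eq:second}
O\Big(\varepsilon\sqrt{\log k/h_G}\Big),
\end{equation}
which is better when $\log k\ll1/h_G$. For Max Cut it turns the factor $O(1/h_G)$ into $O(1/\sqrt{h_G})$. Third, we only need $\varepsilon$ to be small compared with the expansion that the Lasserre hierarchy can certify. Each of the conditions
$$\varepsilon\le c\,\lambda_G,\qquad \varepsilon\le c\,h_G/\sqrt{\log n},\qquad \varepsilon\le c\min(h_G,\lambda_{r+1})\ \text{ for a fixed $r$}$$
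is enough for a polynomial time algorithm.

In Section~\ref{sec:lower} we show that (\ref{eq:first}) cannot be lowered by $\gamma\varepsilon$ for any $\gamma>0$, and that the minimum of (\ref{eq:first}) and (\ref{eq:second}) has the right order for every $k$. These lower bounds assume the Unique Games Conjecture~\cite{Khot}, a proof of which has been announced in~\cite{OAI}. The algorithm does not depend on it.

The authors of~\cite{MM} asked whether the condition $\varepsilon\le c\,h_G$ alone suffices. We prove this for graphs whose expansion can be certified, and up to a factor $\sqrt{\log n}$ for all graphs, but we do not settle the question in general. There is some evidence for a negative answer. Under the Small Set Expansion Hypothesis, it is hard to tell $(1-O(\varepsilon))$-satisfiable instances from instances of low value in which all balanced cuts have expansion $\Omega(\sqrt\varepsilon)$~\cite{RST}. That result, however, promises no expansion in the almost satisfiable case.

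\subsection{Semidefinite and Linear Relaxations}
Let $\Sigma$ be a finite set, and let $\calF_D$ be the span of the real functions on $\Sigma^V$ that depend on at most $D$ coordinates. A \textit{pseudo-distribution of level $D$} is a linear functional $\pE$ on $\calF_{2D}$ such that $\pE\,1=1$ and $\pE f^2\ge0$ for all $f\in\calF_D$. We use the following standard facts.
\begin{itemize}
\item On every $D$ vertices, $\pE$ defines a true probability distribution, which we denote by $\pP$.
\item Conditioning on an event $x_w=i$ of positive probability gives level $D-1$.
\item The level is preserved by mixtures, by applying a map to each coordinate separately, and by taking two independent copies $(x,x')$. The last fact holds because a tensor product of positive semidefinite forms is positive semidefinite.
\item Finding a pseudo-distribution that obeys given linear constraints is an SDP with $(n|\Sigma|)^{O(D)}$ variables.
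\end{itemize}
As usual, we treat SDP solutions as exact. Our algorithm conditions only on events of probability at least $1/(2k)$, and our constants leave room for numerical errors.

\begin{definition}[Certified Expansion]
For $D\ge2$, let $\sigma_D$ be the largest number such that every pseudo-distribution of level $D$ on $z\in\set{0,1}^V$ satisfies
\begin{equation}\label{eq:cert}
\Exp_{(u,v)\in E}\,\pE(z_u-z_v)^2\ge\sigma_D\,\Exp_{u,v\in V}\,\pE(z_u-z_v)^2 .
\end{equation}
\end{definition}

The next lemma collects known bounds on $\sigma_D$. The last one is essentially due to Guruswami and Sinop~\cite{GS13}.

\begin{lemma}\label{lem:sigma}
We have $\sigma_D\le h_G$. Moreover, for $1\le r<n$,
$$\sigma_2\ge\lambda_G,\qquad\sigma_3\ge\Omega\big(h_G/\sqrt{\log n}\big),\qquad\sigma_{2r+1}\ge\min(h_G,\lambda_{r+1})/6 .$$
\end{lemma}
\begin{proof}
For the indicator of a set $X$, inequality (\ref{eq:cert}) reads $\partial X\ge2\sigma_D\mu(X)(1-\mu(X))$. Hence $\sigma_D\le h_G$.

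Given a pseudo-distribution, take vectors with $\langle f_u,f_v\rangle=\pE z_uz_v$, so that $\|f_u-f_v\|^2=\pE(z_u-z_v)^2$. Let $\calE$ be the left hand side of (\ref{eq:cert}). The first bound is (\ref{eq:gap}). At level $3$ the squared distances satisfy the triangle inequalities. For such vectors, Arora, Rao, and Vazirani~\cite{ARV} proved that $\calE\ge\Omega(h_G/\sqrt{\log n})\,\Exp_{u,v\in V}\|f_u-f_v\|^2$. This is the second bound.

For the third, we may assume $h_G>0$. Expand $u\mapsto f_u$ in the eigenvectors of the Laplacian and keep the first $r$ terms. This shows that the mean squared distance of the $f_u$ from some subspace of dimension at most $r$ is at most $\calE/(2\lambda_{r+1})$. By the column selection theorem of~\cite{GS12}, there is a set $S$ of at most $2r-1$ vertices such that the mean squared distance from the span of $\set{f_w:w\in S}$ is at most twice this bound. Let $m_u=\pP(z_u=1\mid z_S)$. The conditional mean predicts $z_u$ at least as well as any linear function of $z_S$, so
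$$\Exp_{z_S}\Exp_{u\in V}\,m_u(1-m_u)\le\calE/\lambda_{r+1}.$$
For all $u$ and $v$,
$$|m_u-m_v|\le\pP(z_u\ne z_v\mid z_S)\le\min(m_u+m_v,\,2-m_u-m_v)\le|m_u-m_v|+4m_u(1-m_u).$$
Integrating over the threshold cuts of $m$ gives $\Exp_{u,v\in V}|m_u-m_v|\le(2/h_G)\,\Exp_{(u,v)\in E}|m_u-m_v|$. Therefore $\Exp_{u,v\in V}\pE(z_u-z_v)^2\le(2/h_G+4/\lambda_{r+1})\,\calE$.
\end{proof}

We also use the linear relaxation of Kleinberg and Tardos~\cite{KT}, adapted to permutations. A \textit{fractional assignment} $p$ gives each vertex a probability distribution $p_u$ on $[k]$. Its cost is
$$\Delta(p)=\Exp_{(u,v)\in E}\,\Delta_{uv}(p),\qquad\text{where}\quad\Delta_{uv}(p)=\frac12\sum_{i=1}^k\big|p_u(i)-p_v(\pi_{uv}(i))\big| .$$
We identify an assignment $x$ with the family of point masses at $x_u$; then $\Delta(x)=\viol(x)$. Put $M_u=\max_ip_u(i)$, and note that $|M_u-M_v|\le\Delta_{uv}(p)$.

\section{Algorithm}
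The algorithm has three phases. The first uses the SDP to list at most $2k$ assignments, such that every good assignment is close to one of them. This is the only phase that needs a certificate of expansion. The second solves the linear relaxation with a small penalty for leaving a listed assignment. The penalty rules out the uniform distributions, whose cost is zero. The third rounds the result. The rounding scheme of~\cite{KT} needs names for the states that are common to all vertices, so we give one that commutes with permutations.

\medskip
\hrule height 0.8pt\vspace{2pt}\hrule height 0.4pt
\medskip
\noindent\textbf{Approximation Algorithm}
\begin{enumerate}
\item[] \textbf{Input:} an instance and parameters $\varepsilon>0$, $D\ge2$, $\delta\in(0,1/2]$. Let $\eta=\delta/360$ and $\kappa=24\varepsilon/\delta$.
\item[] \textbf{Listing} (initially $\calL=\varnothing$)
\item Find a pseudo-distribution of level $D+1$ on $[k]^V$ such that for all $w\in V$, $i\in[k]$ and $y\in\calL$,
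$$\pE\big[\ONE_{x_w=i}\,(\varepsilon-\viol(x))\big]\ge0,\qquad\pE\big[\ONE_{x_w=i}\,(\dist(x,y)-15\eta)\big]\ge0 .$$
(The first constraint is imposed also when $\calL$ is empty.) If there is none, end this phase.
\item Find $w$, $i$ and an assignment $y$ with $\pP(x_w=i)\ge1/(2k)$ and $\pE[\dist(x,y)\mid x_w=i]\le2\eta$. Add $y$ to $\calL$ and return to step 1.
\item[] \textbf{Anchoring} (steps 3--6 are run for each $y\in\calL$)
\item Set $T=V$.
\item Find a fractional assignment $p$ that minimizes
$$F_T(p)=\Delta(p)+\frac\kappa n\sum_{u\in T}\big(1-p_u(y_u)\big).$$
If $p_u(y_u)<7/8$ for some $u\in T$, remove this vertex from $T$ and repeat the step.
\item[] \textbf{Rounding}
\item Choose one number $s$ uniformly in $(0,1)$. For each $u$, define $t_u(s)$ and $S_u$ by
$$\sum_{i=1}^k\max\big(p_u(i)-t_u(s),0\big)=s,\qquad S_u=\set{i:p_u(i)>t_u(s)}.$$
\item Independently for each $u$, give $u$ a uniformly random state from $S_u$.
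\item[] \textbf{Output:} the best assignment obtained.
\end{enumerate}
\hrule height 0.4pt\vspace{2pt}\hrule height 0.8pt
\bigskip

For the analysis, fix an assignment $a$ with $\viol(a)\le\varepsilon$. We assume that for some $h\in(0,2)$,
\begin{equation}\label{eq:assume}
\partial X\ge h\,\mu(X)\ \text{ whenever }\mu(X)\le\delta,\qquad\text{and}\qquad\varepsilon\le\frac{\delta}{1200}\min\big(\sigma_D,\ h(2-h)\big).
\end{equation}
The algorithm does not need to know $h$. The main case is $\delta=1/2$ and $h=h_G$. From (\ref{eq:assume}) we get $3\varepsilon/\sigma_D<\eta$ and $\kappa\le h(2-h)/50$.

We first show that the state of one vertex nearly determines all the others. The passage from local to global correlation comes from~\cite{AKK}, who also considered relaxations of expansion stronger than $\lambda_G$. Conditioning is used as in~\cite{BRS,GS11}. The idea of applying a certificate to the set where two independent solutions agree is taken from~\cite{BBK}. We weight this set by the marginals in order to handle games that are not affine.

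\begin{lemma}\label{lem:cond}
Suppose that a pseudo-distribution of level $D$ satisfies $\pE\viol(x)\le\varepsilon$. Then we can find in polynomial time a vertex $w$ and assignments $c^1,\dots,c^k$ such that
$$\sum_{i=1}^k\pE\big[\ONE_{x_w=i}\dist(x,c^i)\big]\le\eta .$$
\end{lemma}
\begin{proof}
Write $q_u(i)=\pP(x_u=i)$ and $q_{uv}(i,j)=\pP(x_u=i,\,x_v=j)$. With the convention $0/0=0$, let
$$\rho(u,v)=1-\sum_{i,j}\frac{q_{uv}(i,j)^2}{\max(q_u(i),q_v(j))}.$$
Take two independent copies $x,x'$. For $t>0$, let $z^t_u$ be the indicator of the event that $x_u=x'_u$ and $t\,q_u(x_u)\le1$. Then $\int_0^\infty\pE z^t_uz^t_v\,dt=1-\rho(u,v)$. Since $\rho(u,u)=0$,
$$\int_0^\infty\pE(z_u^t-z_v^t)^2\,dt=2\rho(u,v).$$
We apply (\ref{eq:cert}) to $z^t$ and integrate, which gives $\sigma_D\,\Exp_{u,v\in V}\rho(u,v)\le\Exp_{(u,v)\in E}\rho(u,v)$.

Consider an edge $(u,v)$ that is violated with probability $\varepsilon_{uv}$. Let $r_i=q_{uv}(i,\pi_{uv}(i))$ and $m_i=\max(q_u(i),q_v(\pi_{uv}(i)))$. Then $\sum_ir_i=1-\varepsilon_{uv}$. Also $m_i\le q_u(i)+q_v(\pi_{uv}(i))-r_i$, so $\sum_im_i\le1+\varepsilon_{uv}$. From $r_i^2/m_i\ge2r_i-m_i$ we get $\rho(u,v)\le3\varepsilon_{uv}$. Hence some vertex $w$ has $\Exp_{v\in V}\rho(w,v)\le3\varepsilon/\sigma_D\le\eta$.

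Let $c^i_v$ be a state $j$ that maximizes $q_{wv}(i,j)$. Since $\max_jq_{wv}(i,j)\ge\sum_jq_{wv}(i,j)^2/q_w(i)$, the sum in the statement equals
$$1-\Exp_{v\in V}\sum_i\max_jq_{wv}(i,j)\le\Exp_{v\in V}\rho(w,v)\le\eta .$$
\end{proof}

\begin{lemma}\label{lem:list}
The listing phase ends with $|\calL|\le2k$, and some $y\in\calL$ has $\dist(a,y)\le\delta/24$.
\end{lemma}
\begin{proof}
Summing the first constraint of step 1 over $i$ gives $\pE\viol(x)\le\varepsilon$, so Lemma~\ref{lem:cond} applies. The states $i$ with $\pP(x_w=i)\ge1/(2k)$ have total probability at least $1/2$. Hence one of them, together with $y=c^i$, meets the requirements of step 2.

Let $y^1,\dots,y^N$ be the assignments listed so far. Let $\pE_l$ be the conditioned pseudo-distribution that produced $y^l$. It has level $D$, and
$$\pE_l\viol(x)\le\varepsilon,\qquad\pE_l\dist(x,y^l)\le2\eta,\qquad\pE_l\dist(x,y^j)\ge15\eta\quad\text{for }j<l .$$
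The triangle inequality for $\dist$ holds vertex by vertex. So we may use it under $\pE_l$, also after multiplying it by $\ONE_{x_w=i}$. In particular, $\dist(y^j,y^l)\ge13\eta$ for $j\ne l$.

Now apply Lemma~\ref{lem:cond} to the mixture $\frac1N\sum_l\pE_l$. We get a vertex $w$ and assignments $c^1,\dots,c^k$ with
$$\frac1N\sum_l\min_i\dist(y^l,c^i)\le\frac1N\sum_{l,i}\pE_l\big[\ONE_{x_w=i}\big(\dist(y^l,x)+\dist(x,c^i)\big)\big]\le3\eta .$$
Thus at least half of the $y^l$ are within $6\eta$ of some $c^i$. No two of them are within $6\eta$ of the same $c^i$. Hence $N\le2k$.

When the phase ends, the point mass at $a$ is not feasible in step 1. Therefore $\dist(a,y)<15\eta=\delta/24$ for some $y\in\calL$.
\end{proof}

From now on we consider the run of steps 3--6 for this $y$. Let $T$ and $p$ be the final values in step 4. We show that $p$ coincides with $a$ outside a small set.

\begin{lemma}\label{lem:small}
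We have $\Delta(p)\le2\varepsilon$. The set $B=\set{u:p_u(a_u)<1}$ has measure at most $\delta$.
\end{lemma}
\begin{proof}
At the start, the minimum of $F_T$ is at most $F_V(a)\le\varepsilon+\kappa\delta/24=2\varepsilon$. Each removal of a vertex lowers the minimum by at least $\kappa/(8n)$. Hence $\Delta(p)\le2\varepsilon$ and $\mu(V\setminus T)\le16\varepsilon/\kappa=2\delta/3$.

Let $T'=\set{u\in T:p_u(y_u)<1}$. Denote by $\omega_u$ the uniform distribution on the support of $p_u$. For small $\xi>0$,
$$p'_u=(1+\xi)\,p_u-\xi\,\omega_u$$
is a fractional assignment. We claim that $\Delta_{uv}(p')\le(1+\xi)\Delta_{uv}(p)$ for every edge. Rename the states so that $\pi_{uv}$ is the identity, and let $u$ be the endpoint with the smaller support. In the sum $\Delta_{uv}(p')=\sum_i\max(p'_u(i)-p'_v(i),0)$, only the states in the support of $p_u$ contribute. For these states $\omega_u(i)\ge\omega_v(i)$, so $p'_u(i)-p'_v(i)\le(1+\xi)(p_u(i)-p_v(i))$. The claim follows.

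If $u\in T\setminus T'$, then $p'_u=p_u$. If $u\in T'$, then $p_u(y_u)\ge7/8$ and $\omega_u(y_u)\le1/2$, so $p'_u(y_u)\ge p_u(y_u)+3\xi/8$. Since $p$ is optimal,
$$0\le F_T(p')-F_T(p)\le\xi\,\Delta(p)-\tfrac38\,\xi\kappa\,\mu(T').$$
Thus $\mu(T')\le16\varepsilon/(3\kappa)=2\delta/9$. Finally,
$$\mu(B)\le\mu(V\setminus T)+\mu(T')+\dist(a,y)\le\left(\tfrac23+\tfrac29+\tfrac1{24}\right)\delta\le\delta .$$
\end{proof}

The next lemma holds for every fractional assignment. It is the source of the exact constants in~(\ref{eq:first}).

\begin{lemma}\label{lem:round}
The rounding phase satisfies an edge $(u,v)$ with probability at least
$$\max(M_u,M_v)-\Delta_{uv}(p).$$
\end{lemma}
\begin{proof}
We may assume that $\pi_{uv}$ is the identity. By symmetry, it is enough to prove the lower bound $M_u-\Delta_{uv}(p)$. Consider the following functions of $s$:
$$\alpha=|S_u|,\qquad\beta=|S_v|,\qquad\gamma=|S_u\cap S_v| .$$
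The edge is satisfied with probability $\int_0^1\gamma/(\alpha\beta)\,ds$.

The function $t_u$ is continuous and piecewise linear, and it decreases from $M_u$ to $0$ with slope $-1/\alpha$. Likewise, $t_v$ decreases from $M_v$ to $0$ with slope $-1/\beta$. Let $\tau=\max(t_u,t_v)$. Outside a finite set of points, $|\tau'|$ equals $1/\alpha$ or $1/\beta$.

Fix a state $m$ with $p_u(m)=M_u$. It always belongs to $S_u$. Let $\chi$ be the indicator of $m\in S_v$. Changing variables, we get
$$M_u=\int_0^1\frac{ds}{\alpha},\qquad p_v(m)=\int_0^1\frac{\chi}{\beta}\,ds,\qquad\min(p_u(i),p_v(i))\le\int_0^1\ONE_{i\in S_u\cap S_v}\,|\tau'|\,ds .$$
The inequality holds because $i\in S_u\cap S_v$ whenever $\tau<\min(p_u(i),p_v(i))$. Now $1-\Delta_{uv}(p)=\sum_i\min(p_u(i),p_v(i))$. We bound the term $i=m$ by $p_v(m)$ and the other terms by the inequality above. This gives
$$M_u-\Delta_{uv}(p)\le\int_0^1I\,ds,\qquad\text{where}\quad I=\frac1\alpha-1+\frac\chi\beta+(\gamma-\chi)\,|\tau'| .$$
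It remains to check that $I\le\gamma/(\alpha\beta)$. There are three cases.
\begin{itemize}
\item If $|\tau'|=1/\beta$, then $\gamma/(\alpha\beta)-I=(1-1/\alpha)(1-\gamma/\beta)\ge0$.
\item If $|\tau'|=1/\alpha$ and $\chi=1$, then $\gamma/(\alpha\beta)-I=(1-1/\beta)(1-\gamma/\alpha)\ge0$.
\item If $|\tau'|=1/\alpha$ and $\chi=0$, then $m\in S_u\setminus S_v$. Hence $\gamma+1\le\alpha$ and $I=(\gamma+1)/\alpha-1\le0$.\qedhere
\end{itemize}
\end{proof}

We now bring in the edge expansion. For $t\in[0,1]$ let $Z_t=\set{u:M_u<t}$, and put
$$P=\Exp_{(u,v)\in E}|M_u-M_v|=\int_0^1\partial Z_t\,dt,\qquad Q=\Exp_{u\in V}(1-M_u)=\int_0^1\mu(Z_t)\,dt .$$
Since $Z_t\subseteq B$, Lemma~\ref{lem:small} and (\ref{eq:assume}) give $\partial Z_t\ge h\mu(Z_t)$ for every $t$. Writing $\Delta=\Delta(p)$, we therefore have
$$hQ\le P\le\Delta .$$
Let $R=\Delta-hQ$ be the total slack in these two inequalities.

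\begin{corollary}\label{cor:loss}
The expected fraction of edges violated by the rounding phase is at most
$$\left(\frac1h+\frac12\right)\Delta-\left(\frac1h-\frac12\right)R .$$
\end{corollary}
\begin{proof}
We have $\max(M_u,M_v)=(M_u+M_v)/2+|M_u-M_v|/2$. By Lemma~\ref{lem:round} and the regularity of $G$, the expected fraction is at most $\Delta+Q-P/2\le\Delta+(1-h/2)\,Q$. Substitute $Q=(\Delta-R)/h$.
\end{proof}

If $\Delta\le\varepsilon$, this is the bound we want. Because of the penalty, $\Delta$ may be larger than $\varepsilon$. We show that in this case the slack $R$ pays for the excess. For a vertex with $M_u\ge3/4$, let $b_u$ be its most likely state.

\begin{lemma}\label{lem:core}
For $t\ge3/4$, the edges inside $V\setminus Z_t$ that are violated by $b$ form at most a $2(\Delta-P)$ fraction of all edges.
\end{lemma}
\begin{proof}
Let $(u,v)$ be such an edge, with $M_u\ge M_v$. Then
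$$\Delta_{uv}(p)\ge p_u(b_u)-p_v(\pi_{uv}(b_u))\ge M_u-(1-M_v)\ge|M_u-M_v|+1/2 .$$
The difference $\Delta_{uv}(p)-|M_u-M_v|$ is nonnegative on all edges, and its mean is $\Delta-P$.
\end{proof}

\begin{lemma}\label{lem:excess}
We have $\Delta\le\varepsilon+8\kappa R/h$.
\end{lemma}
\begin{proof}
The function $\partial Z_t-h\mu(Z_t)$ is nonnegative, and its integral is $P-hQ$. So for some $t\in[3/4,7/8]$ the set $Z=Z_t$ satisfies
$$\partial Z\le h\mu(Z)+8(P-hQ).$$
Split $V\setminus Z$ into the set $W$ where $a_u\ne b_u$ and the set $U$ where $a_u=b_u$. Since $Z\cup W\subseteq B$, we have $\partial(Z\cup W)\ge h\mu(Z)+h\mu(W)$. Hence
\begin{equation}\label{eq:W}
e(W,U)-e(W,Z)=\partial(Z\cup W)-\partial Z\ge h\mu(W)-8(P-hQ).
\end{equation}

Let $a'$ be the assignment equal to $a$ on $Z$ and to $b$ elsewhere. It differs from $a$ exactly on $W$. Consider how the contribution of an edge to $\viol$ changes when we pass from $a$ to $a'$.
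\begin{itemize}
\item For an edge between $W$ and $Z$, it grows by at most $1$.
\item For an edge inside $W$, it grows by at most $1$, and only if $b$ violates the edge.
\item For an edge between $W$ and $U$ that $b$ satisfies, it drops by $1$. Indeed, $a$ differs from $b$ at exactly one endpoint, so $a$ violates the edge. If $b$ violates the edge, the contribution grows by at most $1$.
\end{itemize}
By Lemma~\ref{lem:core} and (\ref{eq:W}),
$$\viol(a')\le\varepsilon+e(W,Z)-e(W,U)+4(\Delta-P)\le\varepsilon-h\mu(W)+8R .$$

Every $u\in T$ has $p_u(y_u)\ge7/8$, so $u\notin Z$ and $b_u=y_u$. Thus $a'$ pays no penalty in $F_T$, while $a$ pays only on $T\cap W$. As $\Delta\le F_T(p)$ and $p$ minimizes $F_T$, we get
$$\Delta\le\varepsilon-h\mu(W)+8R\qquad\text{and}\qquad\Delta\le\varepsilon+\kappa\mu(W).$$
If $\mu(W)\ge8R/h$, the first inequality proves the lemma. Otherwise the second one does.
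\end{proof}

\begin{corollary}\label{cor:exact}
Under (\ref{eq:assume}), one can find deterministically an assignment that violates at most an $\varepsilon\,(1/h+1/2)$ fraction of the edges.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:loss} and Lemma~\ref{lem:excess}, the expected fraction of violated edges is at most
$$\left(\frac1h+\frac12\right)\varepsilon+\frac{R}{2h}\left(\frac{8\kappa(2+h)}{h}-(2-h)\right).$$
The last bracket is negative, because $\kappa\le h(2-h)/50$ and $2+h<4$. The sets $S_u$ change at no more than $nk$ values of $s$. So we can try one $s$ from each of the resulting intervals, and carry out step 6 by the method of conditional expectations.
\end{proof}

\begin{theorem}\label{thm:main}
Let $D\ge2$. Given a $(1-\varepsilon)$-satisfiable instance of Unique Games on a regular graph $G$ with $\varepsilon\le\sigma_D/5000$, one can find, in time polynomial in $(nk)^D$ and the input size,
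\begin{enumerate}[(a)]
\item an assignment $x$ with $\viol(x)\le\varepsilon\,(1/h_G+1/2)$, by a deterministic algorithm;
\item a random assignment $x$ with $\Exp\viol(x)\le C\varepsilon\sqrt{\log k/h_G}$.
\end{enumerate}
In particular, one can take $D=3$ if $\varepsilon\le c\max(\lambda_G,h_G/\sqrt{\log n})$, and $D=2r+1$ if $\varepsilon\le c\min(h_G,\lambda_{r+1})$. Here $c$ and $C$ are positive absolute constants.
\end{theorem}
\begin{proof}
Let $\delta=1/2$ and $h=h_G$. Since $\sigma_D\le h\le3/2$, we have $h(2-h)\ge\sigma_D/2$, so (\ref{eq:assume}) holds. The algorithm solves at most $2k+1$ semidefinite programs and $2k(n+1)$ linear programs. Part (a) is Corollary~\ref{cor:exact}.

For part (b) we use the algorithm of Charikar, Makarychev, and Makarychev~\cite{CMM}. On any $(1-\varepsilon')$-satisfiable instance, regular or not, it violates an $O(\sqrt{\varepsilon'\log k})$ fraction of the constraints in expectation. We replace the rounding phase as follows. Choose $t\in[3/4,7/8]$ that minimizes $\partial Z_t$, and let $Z=Z_t$. Assign $b_u$ to each $u\notin Z$, and run the algorithm of~\cite{CMM} on the instance induced on $Z$.

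We have $\partial Z\le8P\le16\varepsilon$, and hence $\mu(Z)\le16\varepsilon/h$. By Lemma~\ref{lem:core}, the violated edges that are not inside $Z$ form at most an $8P+2(\Delta-P)\le16\varepsilon$ fraction of all edges. Let $\phi$ be the fraction of edges inside $Z$. By regularity, $\phi\le\mu(Z)$. If $\phi>0$, then $a$ violates at most an $\varepsilon/\phi$ fraction of these edges. So their expected contribution to $\viol(x)$ is
$$\phi\cdot O\Big(\sqrt{(\varepsilon/\phi)\log k}\Big)=O\Big(\sqrt{\phi\,\varepsilon\log k}\Big)=O\Big(\varepsilon\sqrt{\log k/h}\Big).$$
This bound absorbs the term $16\varepsilon$. The last claim of the theorem follows from Lemma~\ref{lem:sigma}.
\end{proof}

The proof uses $\sigma_D$ only in Lemmas~\ref{lem:cond} and~\ref{lem:list}. So if an assignment within distance $1/48$ of $a$ is supplied, both bounds hold under the sole condition $\varepsilon\le h_G/5000$. Taking a smaller $\delta$, we obtain the sharp dependence on the spectral gap.

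\begin{corollary}\label{cor:spectral}
Let $\lambda\le\min(\lambda_G,1)$ and $\varepsilon\le\lambda/5000$. Given a $(1-\varepsilon)$-satisfiable instance, one can find in polynomial time an assignment $x$ with
$$\viol(x)\le\varepsilon\left(\frac1{2\lambda}+\frac12\right)+30\left(\frac\varepsilon\lambda\right)^{3/2}.$$
\end{corollary}
\begin{proof}
Take $D=2$, a rational $\delta$ between $25\sqrt{\varepsilon/\lambda}$ and $30\sqrt{\varepsilon/\lambda}$, and $h=2\lambda(1-\delta)$. Then $\delta<1/2$. By (\ref{eq:gap}), $\partial X\ge h\mu(X)$ whenever $\mu(X)\le\delta$. Since $h\ge\lambda$ and $2-h\ge2\delta$, we have $\delta h(2-h)\ge2\delta^2\lambda\ge1250\varepsilon$. Also $\delta\sigma_2\ge\delta\lambda\ge2\delta^2\lambda$. Thus (\ref{eq:assume}) holds. Apply Corollary~\ref{cor:exact} and the inequality $1/(1-\delta)\le1+2\delta$.
\end{proof}

\section{Lower Bound}\label{sec:lower}
For an instance $I$, not necessarily regular, let $\opt(I)=\min_x\viol(x)$. The Unique Games Conjecture~\cite{Khot} is the following statement; it is the main theorem of the preprint~\cite{OAI}.

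\medskip
\textit{For every $\zeta\in(0,1/2)$ there is a $k$ such that it is NP-hard to distinguish instances with $k$ states and $\opt(I)\le\zeta$ from those with $\opt(I)\ge1-\zeta$.}
\medskip

\noindent Khot, Kindler, Mossel, and O'Donnell~\cite{KKMO}, using~\cite{MOO}, showed that it has the following consequence.

\medskip
\textit{Fix $k\ge2$, $\rho\in(0,1)$ and $\zeta>0$. Let $g,g'$ be standard Gaussians with correlation $\rho$, and define $t$ by $\Pr(g\ge t)=1/k$. There is a polynomial time reduction from 3SAT to instances with $k$ states such that $\opt(I)\le(1-\rho)(1-1/k)+\zeta$ for satisfiable formulas, and $\opt(I)\ge\Pr(g'<t\mid g\ge t)-\zeta$ for unsatisfiable ones.}
\medskip

\noindent In both statements we may take $I$ to be unweighted: rounding the weights and using parallel edges changes $\opt(I)$ arbitrarily little. We attach $I$ to a large complete graph by constraints that carry no information.

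\begin{lemma}\label{lem:pad}
Fix rationals $\theta\in(0,1)$ and $\alpha\in(0,1/2]$. From an unweighted instance $I$ with $k$ states one can construct in polynomial time an instance $I'$ with $k$ states on a regular weighted graph $G$ such that $\lambda_G\ge\theta$ and
$$\opt(I')=\alpha\big((1-\theta)\opt(I)+2\theta(1-1/k)\big).$$
If $\alpha\le(1-2\theta)/4$, then also $h_G=2\theta$.
\end{lemma}
\begin{proof}
First we make $I$ regular. Replace each vertex $u$ of degree $d_u$ by $d_u$ copies. Replace each edge $(u,v)$ by a complete bipartite graph between the copies, with the same constraint and with weights $1/(d_ud_v)$. Every copy has weighted degree $1$. The optimum does not change, since each vertex can take the state of a random copy. By taking several disjoint copies of the resulting instance, we may assume that its vertex set $X$ has $|X|/\alpha$ integral.

Add a set $Y$ of new vertices so that $\mu(X)=\alpha$. Scale the edges inside $X$ to total weight $\alpha(1-\theta)$. Put a complete graph of total weight $1-\alpha-\alpha\theta$ on $Y$, with identity constraints. Join every pair in $X\times Y$ by $k$ parallel edges carrying the $k$ cyclic shifts; these edges have equal weights, with total $2\alpha\theta$. The graph is regular. Every assignment satisfies exactly a $1/k$ fraction of the edges between $X$ and $Y$. This gives the formula for $\opt(I')$.

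The Laplacian preserves three subspaces that together span the orthogonal complement of the constants. On functions with mean zero supported on $X$, its eigenvalues are at least $\theta$. On functions with mean zero supported on $Y$, they are at least $1$. On functions with mean zero that are constant on $X$ and on $Y$, the eigenvalue is $\theta/(1-\alpha)$. Hence $\lambda_G\ge\theta$.

Suppose that a set $S$ contains an $f$ fraction of $X$ and a $g$ fraction of $Y$, and that $\mu(S)=\alpha f+(1-\alpha)g\le1/2$. Then
$$\partial S\ge2\alpha\theta\,(f+g-2fg)+2(1-\alpha-\alpha\theta)\,g(1-g).$$
Using $f+g-2fg\ge f-g$ and $(1-\alpha)(1-g)\ge1/2-\alpha$, we get
$$\partial S-2\theta\mu(S)\ge2g\big((1-\alpha-\alpha\theta)(1-g)-\theta\big)\ge2g\,(1/2-\theta-2\alpha).$$
This is nonnegative when $\alpha\le(1-2\theta)/4$. Since $\partial X=2\theta\mu(X)$, we then have $h_G=2\theta$.
\end{proof}

\begin{theorem}\label{thm:lower}
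Assume the Unique Games Conjecture. Fix $\gamma>0$ and rationals $h,\lambda\in(0,1)$ and $\varepsilon>0$. In each of the following cases it is NP-hard, given a $(1-\varepsilon)$-satisfiable instance with $k$ states on a regular weighted graph $G$, to find an assignment $x$ with $\viol(x)<A\varepsilon$.
\begin{enumerate}[(a)]
\item $\varepsilon\le h(1-h)/4$, $h_G=h$, $\lambda_G\ge h/2$, $k$ is a suitable constant, and $A=1/h+1/2-\gamma$.
\item $\varepsilon\le h(1-h)/4$, $h_G=h$, $\lambda_G\ge h/2$, $k\ge2$ is any constant, and $A=c'\min(1/h,\sqrt{\log k/h})$, where $c'>0$ is an absolute constant.
\item $\varepsilon\le\lambda$, $\lambda_G\ge\lambda$, $k$ is a suitable constant, and $A=1/(2\lambda)+1/2-\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\theta=h/2$ in case (a) and $\theta=\lambda$ in case (c). Apply Lemma~\ref{lem:pad} to the instances given by the conjecture, with a small rational $\zeta$ and $\alpha=\varepsilon/(2\theta+\zeta)$. We have $\alpha\le1/2$, and in case (a) also $\alpha\le(1-h)/4$. So $G$ has the stated properties. If $\opt(I)\le\zeta$, then $\opt(I')\le\alpha(\zeta+2\theta)=\varepsilon$. Suppose that $\opt(I)\ge1-\zeta$. A random assignment shows that $1-1/k\ge\opt(I)$, and therefore
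$$\opt(I')\ge\varepsilon\,\frac{(1-\zeta)(1+\theta)}{2\theta+\zeta}.$$
As $\zeta\to0$, the fraction tends to $1/(2\theta)+1/2$. This proves (a) and (c).

For (b), use the reduction of~\cite{KKMO} with $\rho=1-h$, and Lemma~\ref{lem:pad} with $\theta=h/2$ and $\alpha=\varepsilon/(2h)$. For satisfiable formulas and small $\zeta$ we have $\opt(I)\le h$, so $\opt(I')\le\varepsilon$. For unsatisfiable formulas, write $g'=\rho g+\sqrt{1-\rho^2}\,g''$ with $g''$ independent of $g$. Since $t\ge0$ and $1-\rho^2\ge h$, the events $t\le g<t+\sqrt h$ and $g''\le-1$ together imply $g'<t$. The hazard rate of the Gaussian distribution is increasing, and its value $H$ at $t$ is at least $\max(t,\sqrt{2/\pi})=\Omega(\sqrt{\log k})$. Hence
$$\Pr(g'<t\mid g\ge t)\ge\Pr(g''\le-1)\,\big(1-e^{-H\sqrt h}\big)=\Omega\big(\min(1,\sqrt{h\log k})\big).$$
For small $\zeta$ we conclude that $\opt(I')\ge\alpha\opt(I)/2=\Omega\big(\varepsilon\min(1/h,\sqrt{\log k/h})\big)$.
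\end{proof}

When $\varepsilon$ is small, these instances satisfy the hypotheses of Theorem~\ref{thm:main} and Corollary~\ref{cor:spectral} already with $D=2$. Thus, under the conjecture and unless $\mathrm{P}=\mathrm{NP}$, the best possible factor for almost satisfiable instances on graphs with edge expansion $h\in(0,1)$ is exactly $1/h+1/2$.

\end{document}
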